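\documentclass[11pt,reqno]{amsart}

\usepackage[hscale=0.70,vscale=0.775,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bK}{\mathbb K}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short proof of rigidity for nodal hypersurfaces]
{A short proof of birational rigidity and K-stability of nodal Fano hypersurfaces}
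\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a new proof of de Fernex's theorem that, for $n \ge 5$, a hypersurface of degree $n+1$ in $\bP^{n+1}$ whose singularities are isolated ordinary double points is birationally superrigid and K-stable. Standard criteria reduce both properties to a single inequality, which we prove by differentiating polynomials and applying B\'ezout's theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the birational superrigidity of Fano hypersurfaces of index one, a strong form of nonrationality. The basic result in the subject is the following.

\begin{theorem}
\label{t:smooth}
A smooth hypersurface $X \subset \bP^{n+1}$ of degree $n+1$ is birationally superrigid if $n \ge 3$.
\end{theorem}

Iskovskikh and Manin proved this for $n=3$ \cite{IM71}. Pukhlikov proved it for $n=4$, and for general hypersurfaces in all higher dimensions \cite{Puk87,Puk98}. The range $n \le 11$ was reached in \cite{dFEM03}, and the full statement is due to de Fernex \cite{dF13,dF16}. Zhuang later found a shorter argument based on the colength of multiplier ideals \cite{Zhu20}; see \cite{Kol19} for an exposition and for the history.

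Hypersurfaces with ordinary double points were treated under generality assumptions in \cite{Puk02b}, in dimension five in \cite{Che07}, in large dimension in \cite{dF17}, and for $n \ge 11$ in \cite{LZ21}. De Fernex then obtained the next two theorems \cite{dF21}.

\begin{theorem}
\label{t:ODP}
Let $X \subset \bP^{n+1}$ be a hypersurface of degree $n+1$ whose singularities, if any, are isolated ordinary double points. If $n \ge 5$, then $X$ is birationally superrigid. In particular, it is not rational.
\end{theorem}

\begin{theorem}
\label{t:K}
Under the same hypotheses, $X$ is K-stable and carries a weak K\"ahler--Einstein metric.
\end{theorem}

The proof of Theorem~\ref{t:ODP} in \cite{dF21} rests on inversion of adjunction and Nadel vanishing. For $n \ge 8$ it combines Zhuang's method with a degeneration of the singularity. For $5 \le n \le 7$ it uses a theorem on Mather log discrepancies from \cite{dFM15} and an analysis of the singularities of a generic projection. A third argument gives the bound on the $\alpha$-invariant needed for Theorem~\ref{t:K}.

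Our purpose is to replace these three arguments by one elementary inequality, Theorem~\ref{t:main}. Its proof uses no vanishing theorem, multiplier ideal, inversion of adjunction or degeneration, and it is the same in all dimensions and for all centers. The inequality between arithmetic and geometric means then verifies the hypotheses of the Noether--Fano criterion and of the criterion of Stibitz and Zhuang. As in \cite{dF21}, we quote these two general criteria, as well as the existence of metrics on K-stable varieties. Theorem~\ref{t:smooth} also follows, including the cases $n=3,4$ (Remark~\ref{r:smooth}).

Here is the idea. A divisorial valuation $v$ on $X$ has weights $w_1 \le \dots \le w_n$, which measure how much $v$ can drop under differentiation. Suppose that $v$ is large on two divisors of degree $r$, and let $Z$ be their intersection. Then $v$ is large on the equation of a general cone over $Z$, and hence on the derivatives of this equation of order at most $r^2$. We now let the vertex of the cone vary. By a multiplicity bound of Pukhlikov, the resulting derivatives have at most a surface of common zeros. So there are many independent equations of small degree on which $v$ is large, and this contradicts B\'ezout's theorem.

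Several ingredients are borrowed. Projecting $Z$ onto a hypersurface is an idea of Pukhlikov \cite{Puk02}, developed in \cite{dFEM03,dFM15}. Proposition~\ref{p:colength} is a version with weights of the projection inequalities of the last two papers. Its proof takes from \cite{dFEM03,dFEM04} the base change to a valuation ring, the passage to powers of an ideal, and the count of monomials. Elementary divisors of Jacobian matrices are a familiar tool in the study of arc spaces \cite{DL99}, and the sum of our weights is the Mather log discrepancy of \cite{dFEI08}. Jacobians are used to control derivatives in proofs of Izumi-type inequalities; see \cite{Li18}. Finally, differentiation followed by B\'ezout's theorem is the usual pattern of zero estimates in Diophantine approximation \cite{Phi86,Fal91}. The step that appears to be new is to use the derivatives of all the cones at once, instead of studying the singularities of a single projection.

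\section{Preliminaries on singularities}

The ground field $\bK$ is algebraically closed of characteristic zero, and it is $\mathbb C$ when metrics are mentioned. Throughout this section, $X \subset \bP^{n+1}$ is a hypersurface of dimension $n \ge 2$ and degree $d \ge 2$ with isolated singularities, and $U = X \cap \bA^{n+1}$ is an affine chart.

\subsection{Multiplicities}

For a pure-dimensional scheme $Z$, we write $e_q(Z)$ for the multiplicity of the cycle $[Z]$ at a closed point $q$. It is upper semicontinuous in $q$, and it is zero if $q \notin Z$. The two results of this subsection are known, and we include proofs to keep the note self-contained.

Let $1 \le k \le n$, and let $g_1,\dots,g_k$ be polynomials that cut out a nonempty subscheme $Z \subset U$ of dimension $n-k$. Put $m = n-k+1$. For general linear coordinates $x_1,\dots,x_{n+1}$, the projection $\pi = (x_1,\dots,x_m) \colon \bA^{n+1} \to \bA^m$ is finite on $Z$. We denote by
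\[
P_Z \in \bK[x_1,\dots,x_m]
\]
an equation of the divisor $\pi_*[Z]$. As a polynomial on $\bA^{n+1}$, it defines a cone over $Z$ with vertex at infinity, and it depends on the coordinates.

\begin{lemma}
\label{l:cone}
With this notation, the following hold.
\begin{enumerate}
\item $\deg P_Z \le d \prod_i \deg g_i$.
\item If a point $q \in U$ is given and the coordinates are general with respect to $q$, then $P_Z$ vanishes at $q$ to order $e_q(Z)$.
\item Locally on $\bA^m$, the sheaf $\pi_*\cO_Z$ is the cokernel of a square matrix with determinant $P_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The center of the projection misses the closure of $Z$, so $\deg P_Z = \deg [Z]$. Thus (1) is B\'ezout's theorem \cite[Section~12.3]{Ful98}.

In (2), the fiber of $\pi$ through $q$ has codimension $\dim Z + 1$, so it meets $Z$ at most at $q$. The preimage $\Lambda$ of a general line through $\pi(q)$ is a general linear space of codimension $\dim Z$ through $q$. By the projection formula, the order of $P_Z$ on this line at $\pi(q)$ is the intersection multiplicity of $[Z]$ and $\Lambda$ at $q$, which is $e_q(Z)$.

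Since $Z$ is a complete intersection, $\pi_*\cO_Z$ is a Cohen--Macaulay sheaf of codimension one. By the Auslander--Buchsbaum formula, it is locally the cokernel of an injective square matrix. The order of the determinant along a prime divisor is the length of the cokernel at its generic point, which is the coefficient of that divisor in $\pi_*[Z]$. This gives (3).
\end{proof}

The next bound and its proof are due to Pukhlikov \cite[Proposition~5]{Puk02}, who states it for smooth hypersurfaces; see also \cite[Remark~4.4]{dFEM03}.

\begin{proposition}
\label{p:Puk}
Let $1 \le k < n$, and let $D_1,\dots,D_k \in |\cO_X(r)|$ meet in a scheme $Z$ of codimension $k$. Then the set $\{q \in X \mid e_q(Z) > r^k\}$ has dimension at most $k$. If $X$ is smooth, it has dimension at most $k-1$.
\end{proposition}

\begin{proof}
Let $F$ be the homogeneous equation of $X$. For a point $z \in \bP^{n+1}$, let $\Pi_z$ be the polar hypersurface $\sum z_i \partial_i F = 0$. The polars have no base point on $X_\reg$.

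Let $S \subset X_\reg$ be a projective set of pure dimension $k$, and let $z$ be general. On the cone $\{[x:t] \mid [x] \in S\} \cup \{[0:1]\} \subset \bP^{n+2}$, the form
\[
F(x+tz)/t = \textstyle\sum z_i \partial_i F(x) + \dots + t^{d-1}F(z)
\]
cuts out a divisor. Let $S' \subset X$ be its image under the finite linear map $[x:t] \mapsto [x+tz]$. Then $S'$ has pure dimension $k$ and degree at most $(d-1)\deg S$. The points with $t=0$ give $S \cap \Pi_z \subset S'$. For any other point $y \in S'$, the point $z$ lies on a line joining $y$ to some $x \in S$ with $x \ne y$. Such triples $(x,y,z)$ form a family of dimension at most $k+(n-k)+1 = n+1$ if $y$ ranges over $Z$, and of dimension at most $k+1 \le n$ if $y$ ranges over the singular points of $X$. Since $z$ is general, it follows that $S' \subset X_\reg$, and that $S' \cap Z$ is the union of $S \cap Z \cap \Pi_z$ and a finite set. In particular,
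\[
\dim(S' \cap Z) \le \max\{\dim(S \cap Z) - 1,\, 0\}.
\]

If the proposition fails, there is a projective variety $S_0 \subset X_\reg$ of dimension $k$ with $e_q(Z) > r^k$ for all $q \in S_0$. Starting from $S_0$, perform the above construction $k$ times, with general points $z_1,\dots,z_k$. The resulting set $S_k \subset X_\reg$ has degree at most $N = (d-1)^k \deg S_0$, and it meets $Z$ in a finite set. It contains $S_0 \cap \Pi_{z_1} \cap \dots \cap \Pi_{z_k}$, which consists of $N$ distinct points by Bertini's theorem. Each of these points contributes more than $r^k$ to the intersection number $[Z] \cdot [S_k]$, by \cite[Corollary~12.4]{Ful98}. This is impossible, because $[Z] \cdot [S_k] = r^k \deg S_k \le r^k N$.
\end{proof}

\subsection{Weights and log discrepancies}

Let $E$ be a divisor over $X$, that is, a prime divisor on a resolution $Y \to X$. We write $v = \ord_E$ for its valuation, $\cO_v$ for the valuation ring, $t$ for a uniformizer, and $T \subset X$ for the image of $E$. The \emph{log discrepancy} of $E$ is $a_E(X) = \ord_E(K_{Y/X}) + 1$. Choose the chart $U$ so that it meets $T$. Then $\cO(U) \subset \cO_v$, and we evaluate $v$ on polynomials by restricting them to $U$.

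Let $L$ be the stalk of $\Omega_Y(\log E)$ at the generic point of $E$. It is a free $\cO_v$-module with a basis of the form $\dd t/t, \dd y_2, \dots, \dd y_n$. For a rational $j$-form $\omega$, let $v(\omega)$ be the least value of its coefficients in a basis of $\bigwedge^j L$. Then
\[
v(\omega \wedge \omega') \ge v(\omega) + v(\omega')
\qquad\text{and}\qquad
v(\dd f) \ge v(f),
\]
the latter because $\dd f/f \in L$ for every nonzero rational function $f$. If $\omega$ generates the canonical sheaf of $U$, then $v(\omega) = a_E(X)$.

The differentials of the linear functions on $\bA^{n+1}$ generate a submodule $M \subset L$ of rank $n$. So $L$ has a basis $\epsilon_1,\dots,\epsilon_n$ such that $t^{w_1}\epsilon_1,\dots,t^{w_n}\epsilon_n$ is a basis of $M$, for uniquely determined integers
\[
0 \le w_1 \le w_2 \le \dots \le w_n.
\]
We call these integers the \emph{weights} of $E$. The least value of $v$ on $\bigwedge^j M$ is $w_1 + \dots + w_j$. Therefore, for $j \le n$, any linear functions $x_1,\dots,x_j$ satisfy
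\begin{equation}
\label{eq:wedge}
v(\dd x_1 \wedge \dots \wedge \dd x_j) \ge w_1 + \dots + w_j.
\end{equation}
These forms generate $\bigwedge^j M$ and depend multilinearly on the $x_i$, so \emph{equality holds when the $x_i$ are general}. From now on, $x_1,\dots,x_{n+1}$ denote general linear coordinates. In particular, $x_1,\dots,x_n$ are algebraically independent on $U$.

\begin{lemma}
\label{l:derivative}
If $1 \le i \le j \le n$ and $f \in \bK(x_1,\dots,x_j)$, then $v(\partial f/\partial x_i) \ge v(f) - w_j$.
\end{lemma}

\begin{proof}
Let $\omega$ be the product of $\dd x_1,\dots,\dd x_j$ with $\dd x_i$ omitted. Then
\[
\dd f \wedge \omega = \pm \frac{\partial f}{\partial x_i}\, \dd x_1 \wedge \dots \wedge \dd x_j.
\]
By \eqref{eq:wedge}, the left side has value at least $v(f) + w_1 + \dots + w_{j-1}$. The right side has value $v(\partial f/\partial x_i) + w_1 + \dots + w_j$.
\end{proof}

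Part (2) of the next lemma is the only point in this section where the type of the singularities matters.

\begin{lemma}
\label{l:weights}
The weights have the following properties.
\begin{enumerate}
\item $w_j \ge 1$ for all $j > \dim T$.
\item If the singularities of $X$ are ordinary double points, then $a_E(X) \ge w_2 + \dots + w_n$. If $X$ is smooth, then $a_E(X) = w_1 + \dots + w_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of zero weights is the rank of the map $\Omega_X \otimes \bK(E) \to L/tL$. If $f \in \cO(U)$ vanishes on $T$, then $v(\dd f) \ge v(f) \ge 1$. So the map factors through $\Omega_T \otimes \bK(E)$, which has dimension $\dim T$. This proves (1).

Let $G$ be the equation of $U$. The form $\dd x_1 \wedge \dots \wedge \dd x_n/(\partial G/\partial x_{n+1})$ generates the canonical sheaf of $U$, so
\[
a_E(X) = w_1 + \dots + w_n - v(\partial G/\partial x_{n+1}).
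\]
Since the coordinates are general, the last term is the value of the ideal generated by all the partial derivatives of $G$. This value is zero unless $T$ is a singular point $p$. If $p$ is an ordinary double point, the partial derivatives generate the maximal ideal $\fm_p$, and
\[
v(\fm_p) \le v(x_1 - x_1(p)) \le v(\dd x_1) = w_1. \qedhere
\]
\end{proof}

\subsection{Bounds on colength}

We next show that if $v$ is large on the equations of $Z$, then it is large on $P_Z$.

\begin{proposition}
\label{p:colength}
Let $1 \le k \le n$ and $m = n-k+1$. Let $g_1,\dots,g_k$ be polynomials that cut out a nonempty subscheme $Z \subset U$ of dimension $n-k$. Then
\begin{align}
v(g_1) \cdots v(g_k) &\le v(P_Z) \cdot w_{m+1} \cdots w_n, \label{eq:cone} \\
v(g_1) \cdots v(g_k) &\le d \cdot \deg g_1 \cdots \deg g_k \cdot w_m \cdots w_n. \label{eq:Bezout}
\end{align}
\end{proposition}

\begin{proof}
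Some partial derivative of $P_Z$ of order $\deg P_Z$ is a nonzero constant, so $v(P_Z) \le w_m \deg P_Z$ by Lemma~\ref{l:derivative}. Hence \eqref{eq:Bezout} follows from \eqref{eq:cone} and Lemma~\ref{l:cone}(1).

To prove \eqref{eq:cone}, we may assume that every $v(g_i)$ is positive. Then $T \cap U \subset Z$. It follows that $v(P_Z) > 0$, and that $w_m \ge 1$ by Lemma~\ref{l:weights}(1). Replacing one $g_i$ by its $e$-th power multiplies $[Z]$ by $e$, and so it multiplies both sides of \eqref{eq:cone} by $e$. We may therefore assume that all the $v(g_i)$ are equal to the same number $\lambda$.

The ring $B = \cO_v \cap \bK(x_1,\dots,x_m)$ is a discrete valuation ring, since $v(P_Z) > 0$. Let $l$ denote the length of $B$-modules, scaled so that $l(B/bB) = v(b)$. Let $R \subset \cO_v$ be the subring generated by $B$ and $\cO(U)$, and let $I = (g_1,\dots,g_k)R$. We estimate $l(R/I^s)$ from both sides.

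The module $R/I$ is a quotient of $\cO(Z) \otimes_{\bK[x_1,\dots,x_m]} B$, so $l(R/I) \le v(P_Z)$ by Lemma~\ref{l:cone}(3). Each $I^j/I^{j+1}$ is generated over $R/I$ by the monomials of degree $j$ in the $g_i$. Summing over $j < s$ gives
\begin{equation}
\label{eq:upper}
l(R/I^s) \le \binom{s+k-1}{k}\, v(P_Z).
\end{equation}

For $u = (u_{m+1},\dots,u_n) \in \bN^{k-1}$, write $x^u = x_{m+1}^{u_{m+1}} \cdots x_n^{u_n}$ and $w \cdot u = \sum_{j > m} w_j u_j$. Order these monomials lexicographically, comparing first the exponents of $x_n$, then those of $x_{n-1}$, and so on. If $f \in B[x_{m+1},\dots,x_n]$ has highest term $bx^u$, then
\begin{equation}
\label{eq:leading}
v(f) \le v(b) + w \cdot u.
\end{equation}
Indeed, differentiate $f$ first $u_n$ times in $x_n$, then $u_{n-1}$ times in $x_{n-1}$, and so on. When we differentiate in $x_j$, the variables after $x_j$ have already disappeared, so each such derivative lowers $v$ by at most $w_j$ by Lemma~\ref{l:derivative}. The end result is a positive integer multiple of $b$, which proves \eqref{eq:leading}.

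Now take the monomials $x^u$ with $w \cdot u < s\lambda$ in increasing order, and adjoin them one at a time to form a chain of $B$-submodules of $R/I^s$. The successive quotient corresponding to $x^u$ is cyclic. If a nonzero $b \in B$ annihilates it, then $I^s$ contains a polynomial with highest term $bx^u$. Since $v \ge s\lambda$ on $I^s$, \eqref{eq:leading} gives $v(b) \ge s\lambda - w \cdot u$. Therefore
\begin{equation}
\label{eq:lower}
\begin{split}
l(R/I^s) &\ge \sum_{u \in \bN^{k-1}} \max\{s\lambda - w \cdot u,\, 0\} \\
&\ge \int_{\bR_{\ge 0}^{k-1}} \max\{s\lambda - w \cdot u,\, 0\}\, \dd u
= \frac{(s\lambda)^k}{k!\, w_{m+1} \cdots w_n}.
\end{split}
\end{equation}
(For $k=1$, the sum and the integral both equal $s\lambda$.) Comparing \eqref{eq:upper} with \eqref{eq:lower} as $s \to \infty$, we obtain $\lambda^k \le v(P_Z)\, w_{m+1} \cdots w_n$.
\end{proof}

\subsection{The main inequality}

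We now apply Proposition~\ref{p:colength} twice, first to produce auxiliary polynomials and then to bound their values.

\begin{theorem}
\label{t:main}
Let $1 \le k \le n/2$ and $m = n-k+1$. Let $D_1,\dots,D_k \in |\cO_X(r)|$ be divisors that contain $T$ and meet in codimension $k$. Then
\[
\theta := \frac{v(D_1) \cdots v(D_k)}{r^k\, w_{m+1} \cdots w_n}
\le w_m + d\,(w_{k+1} \cdots w_m)^{1/(m-k)}.
\]
\end{theorem}

\begin{proof}
The denominator of $\theta$ is nonzero by Lemma~\ref{l:weights}(1), and we may assume that $\theta > w_m$. Let $g_i$ be a polynomial of degree at most $r$ defining $D_i$ on $U$, and let $Z \subset U$ be the scheme cut out by $g_1,\dots,g_k$. Consider the vector space of polynomials
\[
V = \{ h \in \cO(\bA^{n+1}) \mid \deg h \le d r^k \text{ and } v(h) \ge r^k(\theta - w_m) \}.
\]
It does not depend on the choice of linear coordinates.

Let $q \in U$ be a point with $e_q(Z) \le r^k$, and choose coordinates that are general also with respect to $q$. By Lemma~\ref{l:cone}, the polynomial $P_Z$ has degree at most $dr^k$, and it has a partial derivative $h$ of order $e_q(Z)$ with $h(q) \ne 0$. We have $v(P_Z) \ge r^k\theta$ by \eqref{eq:cone}. Since $P_Z$ involves only $x_1,\dots,x_m$, Lemma~\ref{l:derivative} gives $v(h) \ge r^k\theta - r^k w_m$. Thus $h \in V$, and $q$ is not a common zero of $V$.

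By Proposition~\ref{p:Puk}, the common zeros of $V$ in $U$ therefore form a set of dimension at most $k$. As $\dim Z = n-k$, general elements $h_1,\dots,h_{n-2k} \in V$ cut $Z$ down to a scheme of dimension $k$, which is nonempty because it contains $T \cap U$. Applying \eqref{eq:Bezout} to the $n-k$ polynomials $g_1,\dots,g_k,h_1,\dots,h_{n-2k}$, we get
\[
(r^k \theta\, w_{m+1} \cdots w_n) \cdot \big(r^k(\theta - w_m)\big)^{n-2k}
\le d \cdot r^k \cdot (d r^k)^{n-2k} \cdot w_{k+1} \cdots w_n.
\]
Since $n-2k+1 = m-k$ and $\theta \ge \theta - w_m$, this implies $(\theta - w_m)^{m-k} \le d^{m-k}\, w_{k+1} \cdots w_m$.
\end{proof}

Only the cases $k=1$ and $k=2$ are needed, and we record them for $n \ge 4$. Every divisor $D \in |\cO_X(r)|$ satisfies
\begin{equation}
\label{eq:one}
\frac{v(D)}{r} \le w_n + d\,(w_2 \cdots w_n)^{1/(n-1)}.
\end{equation}
Any two divisors $D, D' \in |\cO_X(r)|$ without a common component satisfy
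\begin{equation}
\label{eq:two}
\frac{v(D)\,v(D')}{r^2} \le w_n \Big( w_{n-1} + d\,(w_3 \cdots w_{n-1})^{1/(n-3)} \Big).
\end{equation}
If one of the divisors does not contain $T$, these inequalities are trivial.

\section{Birational rigidity}

Let $X$ be a Fano variety of Picard number one whose singularities are $\bQ$-factorial and terminal. It is called \emph{birationally superrigid} if it admits no birational map to a Mori fiber space other than isomorphisms. We use the standard criterion \cite{IM71,Cor95}, in the form given in \cite[Theorem~1.26]{CS08}.

\begin{theorem}[Noether--Fano]
\label{t:NF}
Let $X$ be as above. Suppose that
\[
\tfrac 1r \ord_E(\cH) \le a_E(X) - 1
\]
for every $r \ge 1$, every linear system $\cH \subset |-rK_X|$ without fixed components, and every exceptional divisor $E$ over $X$. Then $X$ is birationally superrigid.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:ODP}]
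By theorems of Grothendieck, $X$ is locally factorial and its Picard group is generated by $\cO_X(1) \cong \cO_X(-K_X)$ \cite[XI.3.14 and XII.3.7]{Gro68}. Blowing up the double points gives a resolution with discrepancies $n-2 > 0$, so $X$ is terminal.

Let $\cH$ and $E$ be as in Theorem~\ref{t:NF}. Let $w_1 \le \dots \le w_n$ be the weights of $E$, and put $\mu = \frac 1r \ord_E(\cH)$. Choose $D, D' \in \cH$ without a common component. Both have value at least $r\mu$. Recall from Lemma~\ref{l:weights} that
\[
a_E(X) \ge w_2 + \dots + w_n,
\]
and that $w_{n-1} \ge 1$, since the center of $E$ has dimension at most $n-2$.

If $w_2 = 0$, then \eqref{eq:one} gives
\[
\mu \le w_n \le a_E(X) - w_{n-1} \le a_E(X) - 1.
\]
If $w_2 \ge 1$, put $\sigma = w_3 + \dots + w_{n-1}$. The hypothesis $n \ge 5$ gives $\frac{n+1}{n-3} \le 3$. By \eqref{eq:two} and the inequality between arithmetic and geometric means,
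\[
\mu^2 \le w_n \Big( w_{n-1} + \frac{n+1}{n-3}\,\sigma \Big) \le 4\sigma w_n \le (\sigma + w_n)^2.
\]
Hence $\mu \le \sigma + w_n \le a_E(X) - w_2 \le a_E(X) - 1$, and Theorem~\ref{t:NF} applies.
\end{proof}

\begin{remark}
\label{r:smooth}
The same argument proves Theorem~\ref{t:smooth} for all $n \ge 3$. When $X$ is smooth, Proposition~\ref{p:Puk} allows one more element of $V$ in the proof of Theorem~\ref{t:main}, and the conclusion becomes
\[
\theta \le w_m + d\,(w_k \cdots w_m)^{1/(m-k+1)}.
\]
Moreover, $a_E(X) = w_1 + \dots + w_n$. If $w_1 = 0$, the case $k=1$ gives $\mu \le w_n \le a_E(X) - 1$ as before. If $w_1 \ge 1$, put $\sigma = w_2 + \dots + w_{n-1}$. It is again enough to show that $\mu^2 \le 4\sigma w_n$. For $n \ge 4$ this follows from the case $k=2$, since $\frac{n+1}{n-2} \le 3$. For $n=3$ it is \eqref{eq:Bezout}, applied to the equations of $D$ and $D'$.
\end{remark}

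\section{K-stability}

The \emph{$\alpha$-invariant} of a Fano variety $X$ with log terminal singularities is the largest number $\alpha(X)$ such that
\[
\alpha(X) \cdot \ord_E(D) \le a_E(X)
\]
for all effective $\bQ$-divisors $D \sim_\bQ -K_X$ and all divisors $E$ over $X$. K-stability enters only through the following criterion of Stibitz and Zhuang \cite[Theorem~1.2]{SZ19}.

\begin{theorem}
\label{t:SZ}
A birationally superrigid Fano variety $X$ with $\alpha(X) > \frac 12$ is K-stable.
\end{theorem}

The required bound is a direct consequence of \eqref{eq:one}.

\begin{proposition}
\label{p:alpha}
If $X$ is as in Theorem~\ref{t:ODP}, then $\alpha(X) \ge \frac{8}{15}$.
\end{proposition}

\begin{proof}
Let $D \sim_\bQ -K_X$ be effective, and let $E$ be a divisor over $X$ with weights $w_1,\dots,w_n$. The $n-1$ numbers
\[
\tfrac 54 w_2,\ \dots,\ \tfrac 54 w_{n-1},\ \big(\tfrac 45\big)^{n-2} w_n
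\]
have product $w_2 \cdots w_n$. Apply \eqref{eq:one} to a multiple of $D$, and bound the geometric mean of these numbers by their arithmetic mean. Since $\frac{n+1}{n-1} \le \frac 32$ and $(\frac 45)^{n-2} \le \frac{64}{125}$, we get
\[
\ord_E(D) \le \tfrac{15}{8}(w_2 + \dots + w_{n-1}) + \big(1 + \tfrac{96}{125}\big) w_n
\le \tfrac{15}{8}(w_2 + \dots + w_n).
\]
The right side is at most $\frac{15}{8}\, a_E(X)$ by Lemma~\ref{l:weights}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:K}]
Theorem~\ref{t:ODP} and Proposition~\ref{p:alpha} verify the hypotheses of Theorem~\ref{t:SZ}, so $X$ is K-stable. Every K-stable complex Fano variety with log terminal singularities carries a weak K\"ahler--Einstein metric \cite{LXZ22,LTW22}.
\end{proof}

\end{document}
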